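\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\sy}[1]{[\![#1]\!]}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Macdonald Polynomials with Unitary Parameters via Cubature]
{Orthogonality of Macdonald Polynomials\\ with Unitary Parameters via Cubature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the discrete orthogonality relations of van Diejen and Emsiz for Macdonald polynomials with parameters on the unit circle, by interpolating an exact Riemann sum at roots of unity. The proof needs no difference operators and includes the levels previously excluded for $E_7$.
\end{abstract}

\maketitle

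\section{Introduction}
In \cite{DV}, van Diejen and Vinet showed that finitely many Macdonald polynomials of type $A_n$ are orthogonal on a finite set of points when $q$ and $t$ lie on a suitable arc of the curve $t^{n+1}q^c=1$, $|q|=|t|=1$. Relations of this kind at roots of unity are due to Kirillov \cite[Sec.~5]{K} and Cherednik \cite[Sec.~5]{C2}, and the nonreduced root systems are treated in \cite{DS}. Van Diejen and Emsiz \cite{DE} obtained the corresponding theorem for all admissible pairs of reduced root systems. They restrict explicit difference operators to the finite set, compute their adjoints, and show that the joint spectrum is simple. For the exceptional root systems the last step is a computer-assisted case analysis, which breaks down for $E_7$ when $c$ is a proper multiple of $6$. The norms then come from duality and a Pieri formula, and the total mass from the Aomoto--Ito--Macdonald sum. Later variants in type $A$ also rest on difference operators \cite{GH,DG}, and we know of no other proof for general root systems.

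The aim of this paper is to deduce the theorem of \cite{DE} directly from the usual orthogonality on the torus. If $t=q^g$ with $g$ a positive integer, Macdonald's weight function is a trigonometric polynomial. At the relevant root of unity its degree is so small that the inner products we need equal their Riemann sums over a finite subgroup of the torus. The weight vanishes at the points of this subgroup near the walls of the alcoves, and what remains is precisely the discrete measure of \cite{DE}. The integral values of $g$ form a uniqueness set on the truncation locus, so the resulting cubature formula holds for all $g>0$. Analyticity, orthogonality, norms and total mass all follow from this one formula. From Macdonald theory we use only the existence of the polynomials and the norm and evaluation formulas, all for $0<q<1$.

The ingredients have precedents. For Weyl characters ($g=1$), exact Riemann sums over the alcove give the Gaussian cubature formulas of Li and Xu \cite{LX} and of Moody and Patera \cite{MP}. For integral $g$ the discrete orthogonality goes back to \cite{K,C2}. Reduction to $t=q^g$ with $g$ integral is a familiar device for generic $q$ \cite{M1,M2}; here it is carried out inside the truncation locus. From \cite{DE} we borrow the positivity estimates, which are proved again below, and the idea of obtaining analyticity from a Gram--Schmidt formula.

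Section \ref{sec2} fixes notation and states the results that we quote. The theorem is formulated in Section \ref{sec3}. Section \ref{sec4} proves the cubature formula and the orthogonality relations, and Section \ref{sec5} computes the total mass. An appendix converts this mass into the tabulated products for the multiply laced root systems.

\section{Preliminaries}\label{sec2}
Our notation is close to that of \cite{DE}. For standard facts on root systems and affine Weyl groups we refer to \cite{B,H}.

\subsection{Macdonald polynomials}
Let $R$ be an irreducible reduced crystallographic root system spanning a Euclidean space $E$ of dimension $n$. We write $R^+$, $I$, $W$, $Q$, $Q^\vee$, $P$ and $P^+$ for its positive roots, simple roots, Weyl group, root lattice, coroot lattice, weight lattice and dominant weights, and put $\Ind(R)=|P/Q|$. An \emph{admissible pair} $(R,\hat R)$ has $\hat R=R$ or $\hat R=R^\vee$. Put $u_\alpha=\langle\alpha,\alpha\rangle/2$ in the first case and $u_\alpha=1$ in the second. Then $\alpha\mapsto\hat\alpha:=u_\alpha\alpha^\vee$ maps $R$ onto $\hat R$, and $\alpha=u_\alpha\hat\alpha^\vee$. A hat marks the objects attached to the pair $(\hat R,R)$.

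Let $g:R\to(0,\infty)$ be $W$-invariant, and set $g_{\hat\alpha}=g_\alpha$, $u_{\hat\alpha}=u_\alpha$. Denote the highest roots of $R$ and $\hat R$ by $\varphi$ and $\psi$, and the highest short root of $R$ by $\vartheta$. We put
\[
u=u_\varphi=u_\psi,\qquad d_\alpha=u/u_\alpha\in\{1,2,3\},\qquad
\rho_g=\tfrac12\sum_{\alpha\in R^+}g_\alpha\alpha ,
\]
and abbreviate $a_\alpha=\langle\rho_g,\alpha^\vee\rangle$, $\hat a_\alpha=\langle\hat\rho_g,\hat\alpha^\vee\rangle$ and $\lambda_\alpha=\langle\lambda,\alpha^\vee\rangle$. For simple $\alpha$ one has $a_\alpha=\hat a_\alpha=g_\alpha$.

The parameters are $q=e^{2i\kappa}$, $q_\alpha=e^{2i\kappa_\alpha}$ and $t_\alpha=q_\alpha^{g_\alpha}$, where $\kappa_\alpha=u_\alpha\kappa$ and all powers are defined through $\kappa$. We use the symbols
\[
[y]_\alpha=2\sin(\kappa_\alpha y),\qquad
(y:\kappa_\alpha)_k=[y]_\alpha[y+1]_\alpha\cdots[y+k-1]_\alpha ,
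\]
so that $1-q_\alpha^y=-iq_\alpha^{y/2}[y]_\alpha$. The group algebra of $P$ is evaluated on $E$ by $e^\nu(x)=q^{\langle\nu,x\rangle}$. It carries the linear involution $(e^\nu)^*=e^{-\nu}$, and its invariants are spanned by $m_\lambda=\sum_{\nu\in W\lambda}e^\nu$, $\lambda\in P^+$.

Suppose for now that $0<q<1$, i.e. $\kappa\in i\mathbb R_{>0}$. With $\int$ denoting the constant term, Macdonald's inner product on $\mathbb R[P]^W$ is
\[
\langle f,f'\rangle_\delta=\frac1{|W|}\int f f'^*\delta,\qquad
\delta=\prod_{\alpha\in R}\frac{(e^\alpha;q_\alpha)_\infty}{(t_\alpha e^\alpha;q_\alpha)_\infty}.
\]
We quote three results.

\smallskip\noindent
(I) \emph{Existence} \cite[Sec.~4]{M1}. There is a unique orthogonal basis of $\mathbb R[P]^W$ of the form $p_\lambda=m_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}m_\mu$, $\lambda\in P^+$, where $<$ is the dominance order. The $c_{\lambda\mu}$ are rational functions of the $q_\alpha$ and $t_\alpha$.

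\smallskip\noindent
(II) \emph{Norm formula} \cite{C1}, \cite[(5.8.17)]{M2}. With $y_\alpha=a_\alpha+\lambda_\alpha$,
\[
\langle p_\lambda,p_\lambda\rangle_\delta=\prod_{\alpha\in R^+}
\frac{(q_\alpha^{y_\alpha};q_\alpha)_\infty\,(q_\alpha^{y_\alpha+1};q_\alpha)_\infty}
{(q_\alpha^{y_\alpha+g_\alpha};q_\alpha)_\infty\,(q_\alpha^{y_\alpha+1-g_\alpha};q_\alpha)_\infty}.
\]

\noindent
(III) \emph{Evaluation formula} \cite{C2}, \cite[(5.3.12)]{M2}. One has $P_\lambda(\hat\rho_g)=1$, where
\[
P_\lambda:=c_\lambda p_\lambda,\qquad
c_\lambda:=\prod_{\alpha\in R^+}\frac{(a_\alpha:\kappa_\alpha)_{\lambda_\alpha}}{(a_\alpha+g_\alpha:\kappa_\alpha)_{\lambda_\alpha}} .
\]

Define
\begin{equation}\label{Delta}
\Delta(\lambda)=\prod_{\alpha\in R^+}\frac{[a_\alpha+\lambda_\alpha]_\alpha}{[a_\alpha]_\alpha}\,
\frac{(a_\alpha+g_\alpha:\kappa_\alpha)_{\lambda_\alpha}}{(a_\alpha+1-g_\alpha:\kappa_\alpha)_{\lambda_\alpha}},
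\qquad M(f)=\frac{\int f\delta}{\int\delta}.
\end{equation}
Dividing (II) by its value at $\lambda=0$ gives
\begin{equation}\label{norm}
M(p_\lambda p_\lambda^*)=\prod_{\alpha\in R^+}
\frac{(a_\alpha+g_\alpha:\kappa_\alpha)_{\lambda_\alpha}(a_\alpha+1-g_\alpha:\kappa_\alpha)_{\lambda_\alpha}}
{(a_\alpha:\kappa_\alpha)_{\lambda_\alpha}(a_\alpha+1:\kappa_\alpha)_{\lambda_\alpha}}
=\frac1{c_\lambda^2\Delta(\lambda)} .
\end{equation}

\subsection{Complex parameters}
As coordinates on the parameter space we take $z=(\kappa,\tau)\in\mathbb C^{1+r}$, where $\tau=\kappa g$ and $r$ is the number of root lengths. The parameters considered so far fill the set $D=(i\mathbb R_{>0})^{1+r}$. The functions $q_\alpha$, $t_\alpha$ and the sines in $c_\lambda$ and $\Delta(\lambda)$ are entire in $z$. Hence $c_{\lambda\mu}$, $c_\lambda$ and $\Delta(\lambda)$ are \emph{meromorphic}, that is, quotients of entire functions. So is $M(f)$ for fixed $f\in\mathbb R[P]^W$, because it is the coefficient of $p_0=1$ in the expansion of $f$. Identities between meromorphic functions extend from $D$ to $\mathbb C^{1+r}$.

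\section{Main result: orthogonality relations for unitary parameters}\label{sec3}
Fix an integer $c\geq1$, and put
\begin{gather*}
P_c=\{\lambda\in P^+\mid\langle\lambda,\psi\rangle\le uc\},\qquad
\hat P_c=\{\mu\in\hat P^+\mid\langle\mu,\varphi\rangle\le uc\},\\
h_g=u^{-1}\langle\rho_g,\psi\rangle+g_\psi,\qquad K=h_g+c .
\end{gather*}
We specialize the parameters to
\begin{equation}\label{kappa}
\kappa=\frac{\pi}{uK},\qquad\text{so that}\qquad \kappa_\alpha=\frac{\pi}{d_\alpha K}.
\end{equation}
The corresponding point $z(g)=(\kappa,\kappa g)$ lies on the affine hyperplane
\[
H=\{(\kappa,\tau)\in\mathbb C^{1+r}\mid u(h_\tau+c\kappa)=\pi\}.
\]
A meromorphic function is called \emph{analytic in $g>0$} if it has no pole along $H$ and its restriction to the points $z(g)$ extends analytically to all $g>0$. For a polynomial this refers to its coefficients. In product formulas we write
\[
\{y_1,\dots,y_j\}^\alpha_k=(1+y_1:\kappa_\alpha)_k\cdots(1+y_j:\kappa_\alpha)_k,
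\qquad s=g_\vartheta,\quad \ell=g_\varphi,\quad h=h_g .
\]

\begin{theorem}[Discrete Orthogonality]\label{main}
Let $\kappa$ be given by \eqref{kappa}. The polynomials $P_\lambda$, $\lambda\in P_c$, are analytic in $g>0$. The weights $\Delta$ on $P_c$ and $\hat\Delta$ on $\hat P_c$ are positive, and their total masses
\[
\mathcal N_0=\sum_{\lambda\in P_c}\Delta(\lambda),\qquad
\hat{\mathcal N}_0=\sum_{\mu\in\hat P_c}\hat\Delta(\mu)
\]
are equal. For $\lambda,\lambda'\in P_c$ and $\mu,\mu'\in\hat P_c$,
\begin{subequations}
\begin{align}
\sum_{\mu\in\hat P_c}P_\lambda(\hat\rho_g+\mu)\overline{P_{\lambda'}(\hat\rho_g+\mu)}\,\hat\Delta(\mu)
&=\begin{cases}\mathcal N_0/\Delta(\lambda)&\text{if }\lambda=\lambda',\\0&\text{otherwise},\end{cases}\label{rows}\\
\sum_{\lambda\in P_c}P_\lambda(\hat\rho_g+\mu)\overline{P_{\lambda}(\hat\rho_g+\mu')}\,\Delta(\lambda)
&=\begin{cases}\mathcal N_0/\hat\Delta(\mu)&\text{if }\mu=\mu',\\0&\text{otherwise}.\end{cases}\label{cols}
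\end{align}
\end{subequations}
Moreover, $\mathcal N_0=\Ind(R)\,\mathcal N_c$. Here
\begin{equation}\label{ADE}
\mathcal N_c=\{e_1g,\dots,e_ng\}^\varphi_{c-1}
\end{equation}
if $R$ is simply laced with exponents $e_1\le\dots\le e_n$, and $\mathcal N_c$ is given by Tables \ref{tab1} and \ref{tab2} otherwise.
\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{2.7}
\begin{tabular}{|c|c|c|}
\hline
$R$&$\mathcal N_c$&$h$\\ \hline
$B_n$&$\displaystyle\{h\}^\vartheta_{2c-1}\prod_{k=1}^{n-1}\frac{\{k\ell,\,s+(n+k-2)\ell\}^\varphi_{c-1}}{(\{2k\ell\}^\vartheta_{c-1})^2}$&$s+2(n-1)\ell$\\ \hline
$C_n$&$\displaystyle\{h\}^\vartheta_{2c-1}\prod_{k=1}^{n-1}\bigl(\{h+ks\}^\vartheta_c\bigr)^2\prod_{k=0}^{n-1}\frac{\{ks+\ell\}^\varphi_{c-1}}{\{2ks+2\ell\}^\vartheta_{2c-1}}$&$(n-1)s+2\ell$\\ \hline
$F_4$&$\displaystyle\{\ell,s+3\ell,2s+3\ell,3s+5\ell\}^\varphi_{c-1}\Bigl(\frac{\{3s+4\ell\}^\vartheta_{c-1}\{5s+6\ell\}^\vartheta_c}{\{4\ell,2s+6\ell\}^\vartheta_{c-1}}\Bigr)^2$&$3s+6\ell$\\ \hline
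$G_2$&$\displaystyle\{\ell,s+2\ell\}^\varphi_{c-1}\Bigl(\frac{\{2s+3\ell\}^\vartheta_c}{\{3\ell\}^\vartheta_{c-1}}\Bigr)^2$&$s+3\ell$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{The multiply laced case with $\hat R=R$.}\label{tab1}
\end{table}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{2.7}
\begin{tabular}{|c|c|c|}
\hline
$R$&$\mathcal N_c$&$h$\\ \hline
$B_n$&$\displaystyle\prod_{k=1}^{n}\{s+(n+k-2)\ell\}\prod_{k=1}^{\lfloor n/2\rfloor}\frac{\{(2k-1)\ell\}}{\{2(n-k)\ell\}}$&$2s+2(n-1)\ell$\\ \hline
$C_n$&$\displaystyle\prod_{k=0}^{n-1}\{ks+\ell\}\prod_{k=1}^{\lfloor n/2\rfloor}\frac{\{(2n-2k-1)s+2\ell\}}{\{2(k-1)s+2\ell\}}$&$2(n-1)s+2\ell$\\ \hline
$F_4$&$\displaystyle\frac{\{\ell,s+3\ell,2s+3\ell,3s+4\ell,3s+5\ell,5s+6\ell\}}{\{4\ell,2s+6\ell\}}$&$6s+6\ell$\\ \hline
$G_2$&$\displaystyle\frac{\{\ell,s+2\ell,2s+3\ell\}}{\{3\ell\}}$&$3s+3\ell$\\ \hline
\end{tabular}
\vspace{1ex}
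\caption{The multiply laced case with $\hat R=R^\vee$. Here $\{\cdots\}$ stands for $\{\cdots\}^\varphi_{c-1}$.}\label{tab2}
\end{table}

\begin{remark}
This is \cite[Thm.~3.1]{DE}, without the assumptions that $c>1$ and that $c$ is not a proper multiple of $6$ for $E_7$. A possible approach to the excluded levels through the double affine Hecke algebra is indicated in \cite[Rem.~5.3]{DE}.
\end{remark}

\begin{remark}
The row $C_n$ of Table \ref{tab1} corrects a misprint in Table 2 of the preprint version of \cite{DE}. There the product of squares runs over $1\le k\le n-2$ instead of $0\le k\le n-2$, which omits our factor $(\{h+s\}^\vartheta_c)^2$. As a check, take $R=\hat R=C_2$, $g=1$ and $c=2$. The weights $\Delta(\lambda)$ are $1,1,4,4,5,5$, so $\mathcal N_c=10$. Table \ref{tab1} gives this value, and the factor in question is $16\sin^2(3\pi/5)\neq1$. All other entries agree with \cite{DE}.
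\end{remark}

\section{Analyticity and Orthogonality}\label{sec4}

\subsection{Positivity}
The first lemma shows that \eqref{kappa} is symmetric in $R$ and $\hat R$. Every statement below therefore also holds with the two root systems interchanged.

\begin{lemma}[Symmetry]\label{sym}
One has $nu\,h_g=\sum_{\alpha\in R}u_\alpha g_\alpha$. In particular $\hat h_g=h_g$.
\end{lemma}
\begin{proof}
The map $x\mapsto\sum_{\alpha\in R^+}g_\alpha\langle x,\hat\alpha\rangle\alpha$ commutes with $W$, so it is a scalar $b$. Its trace is $nb=\sum_{\alpha\in R}u_\alpha g_\alpha$. Apply it to $\psi^\vee$ and pair the result with $\psi$. Since $\langle\psi^\vee,\hat\alpha\rangle\in\{0,1\}$ for all positive $\hat\alpha\neq\psi$, we get $2b=2\langle\rho_g,\psi\rangle+2ug_\psi=2uh_g$.
\end{proof}

\begin{lemma}[Bounds, cf. {\cite[Lem.~4.3]{DE}}]\label{bounds}
For $\lambda\in P_c$ and $\alpha\in R^+$,
\[
g_\alpha\le a_\alpha\le a_\alpha+\lambda_\alpha\le d_\alpha K-g_\alpha .
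\]
Hence, for $\kappa$ as in \eqref{kappa}, all sines in $c_\lambda$ and $\Delta(\lambda)$ have arguments in $(0,\pi)$.
\end{lemma}
\begin{proof}
Let $x=\rho_g+\lambda$, a dominant vector. It suffices to prove, for all $\lambda\in P_c$, that $u_\beta g_\beta\le\langle x,\beta\rangle\le uK-u_\beta g_\beta$ when $\beta\in\hat R^+$. The lower bound holds for simple $\beta$. It follows in general because every positive root can be lowered to a simple one by simple reflections. For the upper bound we may take $\beta$ dominant. If $\beta=\psi$, it is the definition of $P_c$. Otherwise $\langle\beta,\psi^\vee\rangle=1$, so $\psi-\beta$ is a positive root in $W\beta$, and $\langle x,\beta\rangle=\langle x,\psi\rangle-\langle x,\psi-\beta\rangle\le uK-u_\beta g_\beta$.
\end{proof}

\subsection{Cubature at roots of unity}
Let $\mathcal P_k$ be the real span of the $m_\lambda$ with $\lambda\in P_k$. It consists of those $f\in\mathbb R[P]^W$ whose exponents $\nu$ all satisfy $|\langle\nu,\psi\rangle|\le uk$. Thus $\mathcal P_k^*=\mathcal P_k$ and $\mathcal P_c\mathcal P_c\subset\mathcal P_{2c}$.

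When $g$ is integral, the weight function is the finite product
\begin{equation}\label{finite}
\delta=\prod_{\alpha\in R}\prod_{j=0}^{g_\alpha-1}(1-q_\alpha^je^\alpha),
\end{equation}
whose coefficients are entire in $\kappa$. In this case $\hat\rho_g\in\hat P$ and $K$ is an integer. As $u\alpha^\vee=d_\alpha\hat\alpha$, we can form the finite group
\begin{equation}\label{Gamma}
\Gamma=\hat P/uKQ^\vee,\qquad |\Gamma|=\Ind(R)\prod_{\alpha\in I}(d_\alpha K)=|\hat\Gamma| .
\end{equation}

\begin{proposition}[Exact Riemann Sum]\label{riemann}
Let $g$ be integral and let $\kappa$ be given by \eqref{kappa}. Then $\delta(\hat\rho_g)\ne0$, and for $f\in\mathcal P_{2c+1}$
\[
\frac1{|W|}\int f\delta=\frac{\delta(\hat\rho_g)}{|\Gamma|}\sum_{\mu\in\hat P_c}f(\hat\rho_g+\mu)\hat\Delta(\mu).
\]
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{average}
\int f\delta=\frac1{|\Gamma|}\sum_{x\in\Gamma}f(x)\delta(x).
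\end{equation}
For $\nu\in P$, the function $e^\nu(x)=\exp(2\pi i\langle\nu,x\rangle/uK)$ is a character of $\Gamma$. It is trivial exactly when $\nu=uK\gamma$ with $\gamma\in\hat Q^\vee$. We must check that such a $\nu$ occurs in $f\delta$ only if $\nu=0$, and by $W$-invariance we may take $\nu$ dominant. By \eqref{finite},
\[
\langle\nu,\psi\rangle\le u(2c+1)+2\langle\rho_g,\psi\rangle=u(2K+1-2g_\psi)<2uK .
\]
So the integer $\langle\gamma,\psi\rangle$ is at most $1$, and $\gamma$ lies in the closed fundamental alcove of $W\ltimes\hat Q^\vee$. This alcove meets the orbit of $0$ only in $0$. Hence $\gamma=0$, which proves \eqref{average}.

The $W$-orbits in $\Gamma$ are represented, once each, by the points $x\in\hat P$ in the closed fundamental alcove of $W\ltimes uKQ^\vee$. These are the $x\in\hat P^+$ with $\langle x,\hat\varphi^\vee\rangle\le K$. Recall that $e^\alpha(x)=q_\alpha^{\langle x,\hat\alpha^\vee\rangle}$. If $\langle x,\hat\alpha^\vee\rangle<g_\alpha$ for a simple root $\alpha$, then a factor of \eqref{finite} belonging to $-\alpha$ vanishes at $x$. If $\langle x,\hat\varphi^\vee\rangle>K-g_\varphi$, then a factor belonging to $\varphi$ vanishes, since $q_\varphi^K=1$. By Lemma \ref{sym} the remaining points form the set $\hat\rho_g+\hat P_c$. They are interior to the alcove, so each of their orbits has $|W|$ elements.

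It remains to compute $\delta$ at these points. Pairing $\alpha$ with $-\alpha$ gives
\begin{equation}\label{values}
\delta(x)=\theta\prod_{\alpha\in R^+}w_\alpha(\langle x,\hat\alpha^\vee\rangle),\qquad
w_\alpha(y)=\prod_{j=0}^{g_\alpha-1}[y+j]_\alpha[y-j]_\alpha ,
\end{equation}
with $\theta=\prod_{\alpha\in R^+}q_\alpha^{g_\alpha(g_\alpha-1)/2}$. Lemma \ref{bounds} shows that $w_\alpha(\hat a_\alpha)>0$. Finally,
\[
\frac{w_\alpha(y+1)}{w_\alpha(y)}=\frac{[y+1]_\alpha}{[y]_\alpha}\,\frac{[y+g_\alpha]_\alpha}{[y+1-g_\alpha]_\alpha},
\]
and comparison with \eqref{Delta} yields $\delta(\hat\rho_g+\mu)=\delta(\hat\rho_g)\hat\Delta(\mu)$.
\end{proof}

\subsection{Interpolation}
Let $\mathcal A$ be the algebra of functions of $g>0$ of the form $A(z(g))/B(z(g))$, where $A$ and $B$ are entire and $B(z(g))$ never vanishes. Its elements are real analytic. By Lemma \ref{bounds} it contains $c_\lambda^{\pm1}$ and $\Delta(\lambda)^{\pm1}$ for $\lambda\in P_c$, as well as $\mathcal N_0$ and the discrete averages
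\[
L(f)=\frac1{\hat{\mathcal N}_0}\sum_{\mu\in\hat P_c}f(\hat\rho_g+\mu)\hat\Delta(\mu)\qquad(f\in\mathbb R[P]^W).
\]

\begin{lemma}[Uniqueness]\label{unique}
An entire function that vanishes at $z(g)$ for all integral $g>0$ vanishes on $H$. In particular, two elements of $\mathcal A$ that agree for integral $g$ are equal.
\end{lemma}
\begin{proof}
Use $\tau\in\mathbb C^r$ as the coordinate on $H$, and fix an integral $g>0$. The points $z(Ng)$, $N=1,2,\dots$, have the coordinates
\[
\tau=\frac{\pi N}{u(Nh_g+c)}\,g .
\]
They are distinct and converge in the line $\mathbb Cg$, so the function vanishes on this line. As $g$ varies, these lines cover a dense subset of $\mathbb R_{>0}^r$. The function therefore vanishes on $\mathbb R_{>0}^r$, and hence on $\mathbb C^r$.
\end{proof}

We say that a meromorphic function \emph{specializes} to $G\in\mathcal A$ if it can be written as $A/B$, with $A$ and $B$ entire and $B|_H\not\equiv0$, in such a way that $A(z(g))=G(g)B(z(g))$ for all $g>0$. Such a function is analytic in $g>0$ in the sense of Section \ref{sec3}. Specialization respects sums and products. Moreover $G$ is unique, because the real analytic function $B(z(g))$ is nonzero by Lemma \ref{unique}.

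\begin{proposition}[Cubature]\label{cubature}
For $f\in\mathcal P_{2c+1}$, the function $M(f)$ specializes to $L(f)$, and $L(f)$ is real.
\end{proposition}
\begin{proof}
Write $M(f)=A/B$ with $A$ and $B$ entire. After cancelling a power of the affine function defining $H$, we may assume that $A$ and $B$ do not both vanish identically on $H$. By continuity,
\[
A\int\delta=B\int f\delta
\]
holds throughout $D$. Fix an integral $g$ and restrict this identity to the line $\tau=\kappa g$. By \eqref{finite} both sides are then entire in $\kappa$, so the identity persists at $z(g)$. Proposition \ref{riemann}, applied to $f$ and to $1$, turns it into
\[
A(z(g))=L(f)\,B(z(g)).
\]
By Lemma \ref{unique} this holds for all $g>0$. If $B$ vanished on $H$, then so would $A$, by the same lemma. Thus $M(f)$ specializes to $L(f)$. Since $\delta^*=\delta$, we have $M(f)=M(f^*)$, and therefore $L(f)=L(f^*)=\overline{L(f)}$.
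\end{proof}

\subsection{Orthogonality}
We now prove all of Theorem \ref{main} except the product formula. Positivity was shown in Lemma \ref{bounds}.

Let $\lambda\in P_c$. Every dominant $\mu<\lambda$ lies in $P_c$, since $\psi$ is dominant. Expanding $m_\lambda$ in the orthogonal basis and using \eqref{norm}, we obtain the meromorphic identity
\[
p_\lambda=m_\lambda-\sum_{\mu<\lambda}c_\mu^2\,\Delta(\mu)\,M(m_\lambda p_\mu^*)\,p_\mu .
\]
Proposition \ref{cubature} applies to $m_\nu m_{\nu'}^*$ for all $\nu,\nu'\in P_c$. By induction on $\lambda$, the coefficients of $p_\lambda$ therefore specialize to real elements of $\mathcal A$. The same is then true of $P_\lambda=c_\lambda p_\lambda$. This proves analyticity, and shows that the specialized polynomials satisfy $P_\lambda^*(x)=\overline{P_\lambda(x)}$ for $x\in E$.

By (I) and \eqref{norm}, $M(P_\lambda P_{\lambda'}^*)$ equals $1/\Delta(\lambda)$ if $\lambda=\lambda'$ and $0$ otherwise. Specializing this identity gives \eqref{rows} with $\hat{\mathcal N}_0$ in place of $\mathcal N_0$. In other words, the matrix
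\[
\Bigl[\bigl(\Delta(\lambda)\hat\Delta(\mu)/\hat{\mathcal N}_0\bigr)^{1/2}P_\lambda(\hat\rho_g+\mu)\Bigr]_{\lambda\in P_c,\ \mu\in\hat P_c}
\]
has orthonormal rows. Hence $|P_c|\le|\hat P_c|$, and by symmetry the matrix is square. Its columns are then orthonormal too, which is \eqref{cols} with $\hat{\mathcal N}_0$ in place of $\mathcal N_0$. For $\mu=\mu'=0$ this relation reads $\mathcal N_0=\hat{\mathcal N}_0$, because the identity $P_\lambda(\hat\rho_g)=1$ of (III) specializes as well. \qed

\section{Total mass}\label{sec5}
All sines in \eqref{ADE} and in Tables \ref{tab1} and \ref{tab2} have arguments in $(0,\pi)$, so $\mathcal N_c\in\mathcal A$. By Lemma \ref{unique} it is enough to prove the product formula for integral $g$, which we assume from now on. For integers $0\le y<d_\alpha K$ define the positive numbers
\[
\sigma_\alpha(y)=(d_\alpha K)^{-1/2}\,[1]_\alpha[2]_\alpha\cdots[y]_\alpha .
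\]

\begin{proposition}[Total Mass]\label{mass}
One has
\[
\frac{\mathcal N_0}{\Ind(R)}=\frac1{Z\hat Z},\qquad\text{where}\quad
Z=\frac{\prod_{\alpha\in R^+}\sigma_\alpha(a_\alpha)}{\prod_{\alpha\in R^+\setminus I}\sigma_\alpha(a_\alpha-g_\alpha)} .
\]
\end{proposition}
\begin{proof}
Put $\Pi_\pm=\prod_{\alpha\in R^+}\prod_{j=0}^{g_\alpha-1}[a_\alpha\pm j]_\alpha$. For $\lambda=0$, formula (II) reads $|W|^{-1}\int\delta=\theta\,\Pi_+/\Pi_-$. This remains valid at the value \eqref{kappa}, where $\Pi_\pm>0$ by Lemma \ref{bounds}. By \eqref{values} we have $\delta(\hat\rho_g)=\theta\,\hat\Pi_+\hat\Pi_-$. Proposition \ref{riemann} with $f=1$, and its counterpart for $(\hat R,R)$, now give
\[
\hat{\mathcal N}_0=\frac{|\Gamma|\,\Pi_+}{\Pi_-\hat\Pi_+\hat\Pi_-},\qquad
\mathcal N_0=\frac{|\Gamma|\,\hat\Pi_+}{\hat\Pi_-\Pi_+\Pi_-}.
\]
These two positive numbers are equal, so both equal their geometric mean $|\Gamma|/(\Pi_-\hat\Pi_-)$. To conclude, use \eqref{Gamma} and
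\[
\Pi_-=\prod_{\alpha\in R^+}\frac{\sigma_\alpha(a_\alpha)}{\sigma_\alpha(a_\alpha-g_\alpha)}=Z\prod_{\alpha\in I}(d_\alpha K)^{1/2}.\qedhere
\]
\end{proof}

The definition of $\sigma_\alpha$ and the identity $\prod_{j=1}^{N-1}2\sin(\pi j/N)=N$ give
\begin{equation}\label{rules}
\sigma_\alpha(y+k)=\{y\}^\alpha_k\,\sigma_\alpha(y),\qquad
\sigma_\alpha(y)\,\sigma_\alpha(d_\alpha K-1-y)=1 .
\end{equation}
Together these imply
\begin{equation}\label{pair}
\frac1{\sigma_\alpha(y)\,\sigma_\alpha(d_\alpha h-y)}=\{y\}^\alpha_{d_\alpha c-1}\qquad(0\le y\le d_\alpha h).
\end{equation}

Suppose that $R$ is simply laced. Then $a_\alpha=\hat a_\alpha$ is $g$ times the height of $\alpha$. The number of positive roots of height $j$ minus the number of height $j+1$ is the multiplicity of $j$ as an exponent \cite[Sec.~3.20]{H}. Hence $Z=\hat Z=\prod_k\sigma_\varphi(e_kg)$. Since $e_kg+e_{n+1-k}\,g=g|R|/n=h$, formula \eqref{ADE} follows from \eqref{pair}. The appendix carries out the same pairing for the multiply laced root systems, which completes the proof of Theorem \ref{main}.

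\appendix

\section{The product formulas for multiply laced root systems}
We keep $g$ integral. For a formal sum $X=\sum_y n_y\sy{y}$ with integer coefficients and a function $F$, write $F(X)=\prod_yF(y)^{n_y}$.

\subsection{Telescoping}
The numbers $a_\alpha$, $\alpha\in R^+$, are read off from the tables in \cite{B}:
\[
\begin{array}{c|c|c}
&\alpha\text{ long}&\alpha\text{ short}\\ \hline
B_n&(j-i)\ell,\quad s+(2n-i-j)\ell&s+2k\ell\\
C_n&ks+\ell&(j-i)s,\quad(2n-i-j)s+2\ell\\
F_4&ks+j\ell&js+2k\ell\\
G_2&ks+j\ell&js+3k\ell
\end{array}
\]
For $B_n$ and $C_n$ the ranges are $1\le i<j\le n$ and $0\le k<n$. The pair $(k,j)$ runs through the list $01,01,02,11,12,13,21,22,23,33,34,35$ for $F_4$, and through $01,11,12$ for $G_2$.

Now form $\sum_{\alpha\in R^+}\sy{a_\alpha}-\sum_{\alpha\in R^+\setminus I}\sy{a_\alpha-g_\alpha}$ for each root length separately. The sums telescope. The long roots contribute $U-Y$ and the short roots $V+Y$, where
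\begin{align*}
B_n:\quad U&=\textstyle\sum_{k=1}^{n-1}\bigl(\sy{k\ell}+\sy{s+(n+k-2)\ell}\bigr),\qquad
Y=\sum_{k=0}^{n-2}\sy{s+2k\ell},\\
V&=\textstyle\sy{s+2(n-1)\ell}-\sum_{k=1}^{n-1}\sy{2k\ell};\\[1ex]
C_n:\quad U&=\textstyle\sum_{k=0}^{n-1}\sy{ks+\ell},\qquad Y=\sum_{k=1}^{n-1}\sy{ks},\\
V&=\textstyle\sum_{k=0}^{n-1}\bigl(\sy{(n-1+k)s+2\ell}-\sy{2ks+2\ell}\bigr);\\[1ex]
F_4:\quad U&=\sy{\ell}+\sy{s+3\ell}+\sy{2s+3\ell}+\sy{3s+5\ell},\\
V&=\sy{3s+4\ell}+\sy{5s+6\ell}-\sy{4\ell}-\sy{2s+6\ell},\\
Y&=\sy{s}+\sy{2s}+\sy{3s+2\ell}-\sy{2\ell};\\[1ex]
G_2:\quad U&=\sy{\ell}+\sy{s+2\ell},\qquad V=\sy{2s+3\ell}-\sy{3\ell},\qquad Y=\sy{s}.
\end{align*}
For example, the long roots of $B_n$ with $i=n-k$ contribute $\sy{k\ell}+\sy{s+(2k-1)\ell}-\sy{s+(k-1)\ell}$. To reach the stated form, note that for $1\le k<n$ the numbers $2k-2$ and $2k-1$ together exhaust $0,\dots,2n-3$, as do $k-1$ and $n+k-2$. The short roots of $C_n$ are handled in the same way. In all cases
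\[
Z=\sigma_\varphi(U-Y)\,\sigma_\vartheta(V+Y).
\]
The values of $h$ in Tables \ref{tab1} and \ref{tab2} come from Lemma \ref{sym}.

\subsection{The case $\hat R=R^\vee$}
Here $\sigma_\varphi=\sigma_\vartheta$, so $Z=\sigma_\varphi(U+V)$. Likewise $\hat Z=\sigma_\varphi(\hat U+\hat V)$, where $\hat U$ and $\hat V$ are taken from the entry for $R^\vee$ with $s$ and $\ell$ interchanged. Comparing the entries term by term shows that $y\mapsto h-y$ carries $U+V$ to $\hat U+\hat V$. (The term $k=n-1$ in the sum $V$ of $C_n$ is zero.) By \eqref{pair},
\[
1/(Z\hat Z)=\{U+V\}^\varphi_{c-1}.
\]
This is Table \ref{tab2}, after cancelling the factors common to numerator and denominator in types $B_n$ and $C_n$.

\subsection{The case $\hat R=R$}
Now $\hat Z=Z$, and $U$ is invariant under $y\mapsto h-y$. With $\eta=\sigma_\varphi/\sigma_\vartheta$, formula \eqref{pair} gives
\begin{equation}\label{T}
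1/(Z\hat Z)=\{U\}^\varphi_{c-1}\,T^2,\qquad T=\eta(Y)/\sigma_\vartheta(V).
\end{equation}
Let $d=d_\vartheta$. We claim that
\[
\sigma_\varphi(y)=\prod_{j=0}^{d-1}\sigma_\vartheta(y+jK)\qquad(0\le y<K).
\]
Indeed, the two sides are positive, and they are proportional because $2\sin dx=\prod_{j=0}^{d-1}2\sin(x+j\pi/d)$. By \eqref{rules} both satisfy $F(y)F(K-1-y)=1$, so they are equal.

For $0\le y\le h$ put
\begin{align*}
\eta_+(y)&=\sigma_\vartheta(y+K)=\{h+y\}^\vartheta_c\,\sigma_\vartheta(h+y),\\
\eta_-(y)&=\sigma_\vartheta(y+(d-1)K)=1\big/\bigl(\{h-y\}^\vartheta_{c-1}\,\sigma_\vartheta(h-y)\bigr),
\end{align*}
where the second expressions come from \eqref{rules}. By the claim, $\eta=\eta_+=\eta_-$ if $d=2$, and $\eta=\eta_+\eta_-$ if $d=3$. We use $\eta_-$ for $B_n$ and $\eta_+$ for $C_n$. For $F_4$ we use $\eta_+$ at $y=2s$ and $\eta_-$ at the other three terms of $Y$. This gives
\begin{align*}
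B_n:&\quad T=\frac1{\sigma_\vartheta(h)}\prod_{k=1}^{n-1}\frac1{\{2k\ell\}^\vartheta_{c-1}},\\
C_n:&\quad T=\frac1{\sigma_\vartheta(h)}\prod_{k=1}^{n-1}\{h+ks\}^\vartheta_c\prod_{k=0}^{n-1}\sigma_\vartheta(2ks+2\ell),\\
F_4:&\quad T=\frac{\{3s+4\ell\}^\vartheta_{c-1}\{5s+6\ell\}^\vartheta_c}{\{4\ell,2s+6\ell\}^\vartheta_{c-1}},\qquad\qquad
G_2:\quad T=\frac{\{2s+3\ell\}^\vartheta_c}{\{3\ell\}^\vartheta_{c-1}} .
\end{align*}
For $B_n$ and $C_n$, formula \eqref{pair} gives $\sigma_\vartheta(h)^{-2}=\{h\}^\vartheta_{2c-1}$. For $C_n$ the numbers $2ks+2\ell$ are permuted by $y\mapsto2h-y$, so \eqref{pair} also gives
\[
\prod_{k=0}^{n-1}\sigma_\vartheta(2ks+2\ell)^{-2}=\prod_{k=0}^{n-1}\{2ks+2\ell\}^\vartheta_{2c-1}.
\]
Substitution in \eqref{T} yields Table \ref{tab1}.

\begin{thebibliography}{99}

\bibitem{B} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.

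\bibitem{C1} I. Cherednik, \emph{Double affine Hecke algebras and Macdonald's conjectures}, Ann. of Math. (2) \textbf{141} (1995), 191--216.

\bibitem{C2} I. Cherednik, \emph{Macdonald's evaluation conjectures and difference Fourier transform}, Invent. Math. \textbf{122} (1995), 119--145.

\bibitem{DE} J. F. van Diejen and E. Emsiz, \emph{Orthogonality of Macdonald polynomials with unitary parameters}, Math. Z. \textbf{276} (2014), 517--542. Numbering refers to the preprint arXiv:1301.1276.

\bibitem{DG} J. F. van Diejen and T. G\"orbe, \emph{Elliptic Ruijsenaars difference operators, symmetric polynomials, and Wess--Zumino--Witten fusion rings}, arXiv:2106.14919.

\bibitem{DS} J. F. van Diejen and J. V. Stokman, \emph{Multivariable $q$-Racah polynomials}, Duke Math. J. \textbf{91} (1998), 89--136.

\bibitem{DV} J. F. van Diejen and L. Vinet, \emph{The quantum dynamics of the compactified trigonometric Ruijsenaars--Schneider model}, Comm. Math. Phys. \textbf{197} (1998), 33--74.

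\bibitem{GH} T. F. G\"orbe and M. A. Halln\"as, \emph{Quantization and explicit diagonalization of new compactified trigonometric Ruijsenaars--Schneider systems}, J. Integrable Syst. \textbf{3} (2018), xyy015.

\bibitem{H} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{K} A. A. Kirillov, Jr., \emph{On an inner product in modular tensor categories}, J. Amer. Math. Soc. \textbf{9} (1996), 1135--1169.

\bibitem{LX} H. Li and Y. Xu, \emph{Discrete Fourier analysis on fundamental domain and simplex of $A_d$ lattice in $d$-variables}, J. Fourier Anal. Appl. \textbf{16} (2010), 383--433.

\bibitem{M1} I. G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. \textbf{45} (2000/01), Art. B45a.

\bibitem{M2} I. G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, Cambridge, 2003.

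\bibitem{MP} R. V. Moody and J. Patera, \emph{Cubature formulae for orthogonal polynomials in terms of elements of finite order of compact simple Lie groups}, Adv. in Appl. Math. \textbf{47} (2011), 509--535.

\end{thebibliography}

\end{document}
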